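\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cl}{Cl}
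\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Traces of singular moduli in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a modular function with vanishing constant terms on a product of two modular curves of any level. We prove that its traces over Kudla's special zero-cycles are Fourier coefficients of a meromorphic Siegel modular form of genus $2$ and weight $2$. This extends the theorems of Zagier and Bruinier--Funke to the only higher-dimensional orthogonal Shimura varieties over $\Q$ that carry nonconstant regular functions. In particular, the correlations of singular moduli under the class group are coefficients of one explicit quotient of Igusa's modular forms.
\end{abstract}

\section{Introduction}

Singular moduli are the values of the modular invariant $j$ at imaginary quadratic points. Zagier \cite{Zag} discovered that their traces are Fourier coefficients of a modular form. If $t(d)$ is the weighted sum of $J=j-744$ over the points of discriminant $-d$, then
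\[
-q^{-1}+2+\sum_{d>0}t(d)q^d=-q^{-1}+2-248q^3+492q^4-\cdots
\]
is a weakly holomorphic modular form of weight $3/2$. Bruinier and Funke \cite{BF}, building on \cite{Fun}, extended this to modular functions on every modular curve. Twists by genus characters are treated in \cite{Zag,AE}. Gross \cite{Gro} and Bruinier--Li \cite{BL} explained these results through a refinement of the Gross--Kohnen--Zagier theorem.

The Gross--Kohnen--Zagier theorem extends to special cycles of every codimension on orthogonal Shimura varieties over $\Q$. This was conjectured by Kudla \cite{Kud} and proved in \cite{Bo2,Zha,BR}. Bruinier and Li ask whether their results also extend to higher dimension \cite[\S6.3]{BL}. For traces the question reads as follows. On a variety of dimension $n$, are the sums of a regular function over the special zero-cycles $Z(T)$ the coefficients of a Siegel modular form of genus $n$?

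Modularity in Chow groups does not decide this, because traces are not invariant under rational equivalence. Moreover, a Siegel modular form of genus $n\ge2$ cannot have poles only at infinity, by the Koecher principle. To our knowledge, no such modularity theorem was known for $n\ge2$.

There is exactly one case to consider. Let $V$ be a rational quadratic space of signature $(n,2)$ with $n\ge2$. The Baily--Borel boundary has codimension at least $2$, so that regular functions are locally constant, unless $V\cong(M_2(\Q),\det)$. This space gives the products of two modular curves. We show that for them the answer is positive, once poles along Humbert surfaces are allowed.

\subsection{The modularity theorem}

Let $V=M_2(\Q)$, on which $\Gamma=\SL_2(\Z)^2$ acts by $x\mapsto h_1xh_2^{-1}$. A pair $x=(x_1,x_2)\in V^2$ defines a binary quadratic form $T(x)=[n,r,m]$ by
\[
\det(t_1x_1+t_2x_2)=nt_1^2+rt_1t_2+mt_2^2 .
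\]
If $T(x)$ is positive definite, there is a unique point $w_x=(w_1,w_2)\in\HH^2$ with $w_1=x_1w_2=x_2w_2$. Both of its coordinates are CM points. We write $Z=\mat{\tau}{z}{z}{\tau'}$ for the Siegel variable, and put $e(t)=e^{2\pi it}$ and $q^T=e(n\tau+rz+m\tau')$.

\begin{theorem}\label{thm:A}
Let $\Gamma'\subseteq\Gamma$ be a congruence subgroup and $\varphi$ a $\Gamma'$-invariant Schwartz function on $V^2$. Let $g$ be a regular function on $\Gamma'\backslash\HH^2$ whose constant term vanishes at every zero-dimensional cusp. Then there is a meromorphic Siegel modular form $F$ of genus $2$ and weight $2$, for a congruence subgroup, with the following properties.
\begin{enumerate}
\item The poles of $F$ have order at most $2$ and lie on finitely many Humbert surfaces of square discriminant.
\item Expand the Fourier--Jacobi coefficients of $F$ in any strip $\xi_1<\im z/\im\tau<\xi_2$ free of poles. Then, for every $T>0$, the coefficient of $q^T$ is
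\[
\sum_{x\in\Gamma'\backslash V^2,\ T(x)=T}\frac{\varphi(x)\,g(w_x)}{|\Gamma'_x|}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} also gives all the other Fourier coefficients, and the transformation law under $\Sp_4(\Z)$.
\end{remark}

\begin{remark}
The hypothesis on $g$ consists of finitely many linear conditions at each level. It corresponds to the passage from $j$ to $J$, without which Zagier's series is only mock modular. Bruinier and Li also propose a statement about special divisors in class groups with modulus, which we do not address.
\end{remark}

\subsection{Application: Correlations of singular moduli}

Let $\mathbf E_4,\mathbf E_6$ be the Siegel Eisenstein series with constant term $1$. Let $\chi_{10},\chi_{12}$ be Igusa's cusp forms, normalized to have coefficient $1$ at $[1,1,1]$. For a fundamental discriminant $D<0$, let $2u_D$ be the number of units in $\Q(\sqrt D)$. Let $T_\fc$ be a positive form of discriminant $D$ in the class $\fc\in\Cl(D)$.

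\begin{theorem}\label{thm:B}
For every fundamental discriminant $D<0$ and every $\fc\in\Cl(D)$, the coefficient of $q^{T_\fc}$ in
\[
\frac{\mathbf E_6^2-\mathbf E_4^3}{1728\,\chi_{10}}-\frac{20\,\chi_{12}}{\chi_{10}}
\qquad\text{is}\qquad
a(T_\fc)=\frac1{u_D}\sum_{\fa\in\Cl(D)}J(\fa)\,J(\fa\fc).
\]
\end{theorem}

The theorem reaches the twisted traces $t_\chi=\sum_\fa\chi(\fa)J(\fa)$ for all characters $\chi$ of the class group, and not only for genus characters. Indeed, it gives
\[
t_\chi\,t_{\chi^{-1}}=u_D\sum_{\fc}\chi(\fc)\,a(T_\fc).
\]
The Yoshida lift \cite{Yos} has coefficients of the same shape, formed from functions on a definite quaternion algebra. Theorem~\ref{thm:A} may be viewed as a singular Yoshida lift.

\subsection{Outline of the proof}

We follow the strategy of Zhang \cite{Zha} for Kudla's conjecture. Each Fourier--Jacobi coefficient is reduced to genus one. Modularity then comes from the automatic convergence of symmetric formal Fourier--Jacobi series, due to Aoki \cite{Aok}, Bruinier \cite{Bru} and Raum \cite{Rau}. The difficulty is that the series produced by \cite{BF} is not symmetric, and its coefficients are only mock Jacobi forms. We repair both defects with one correction.

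In the first part (Section~\ref{sec:series}), we add to the traces a family of boundary terms with indefinite index. They are grouped by the rational lines in $\Q^2$, and each group is a series of Appell--Lerch sums. Correction by indefinite theta series goes back to Hirzebruch--Zagier \cite{HZ}. The relation between mock and meromorphic Jacobi forms is due to Zwegers \cite{Zwe} and Dabholkar--Murthy--Zagier \cite{DMZ}.

In the second part (Sections~\ref{sec:nonzero} and~\ref{sec:zero}), we show that the corrected Fourier--Jacobi coefficients are meromorphic and modular. In the third part (Section~\ref{sec:mod}), we multiply by a Siegel modular form that removes their poles. The product is symmetric, and hence converges. Theorem~\ref{thm:B} is derived in Section~\ref{sec:app}.

\section{Modular functions, traces and Fourier--Jacobi series}

This section fixes the notation and states the results that we quote. We put $v=\im\tau$ and $E_2^*=E_2-3/(\pi v)$, where $E_2=1-24\sum_{n\ge1}\sigma_1(n)e(n\tau)$. The constant term of a Fourier series is denoted by $\CT$.

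\subsection{Schwartz functions}

A \emph{Schwartz function} on $\Q^d$ is a function $\lambda$ that is supported on a lattice and periodic under a lattice $\Lambda$. All integrals over rational variables are the finite sums
\[
\int\lambda=\operatorname{covol}(\Lambda)^{-1}\sum_{\nu\in\Q^d/\Lambda}\lambda(\nu).
\]
This is the Haar integral over the finite adeles. Fourier inversion holds, and $\int\lambda(\nu C)\,d\nu=|\det C|\int\lambda$ for $C\in\GL_d(\Q)$.

\subsection{Modular functions and the Weil representation}

Put $L=M_2(\Z)$ and $(x,y)=\det(x+y)-\det x-\det y$. Fix positive integers $N$ and $A$. Let $\cM$ be the space of functions $f(w;x)$ on $\HH^2\times V^2$, holomorphic in $w$, such that:
\begin{enumerate}
\item[(i)] $f(w;\cdot)$ is supported on $(N^{-1}L)^2$ and periodic under $(NL)^2$;
\item[(ii)] $f(hw;hx)=f(w;x)$ for $h\in\Gamma$;
\item[(iii)] $f(w;x)=\sum c(a,b;x)\,e(aw_1+bw_2)$, with $a,b\in N^{-2}\Z$ and $a,b\ge-A$;
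\item[(iv)] $c(0,0;x)=0$ for all $x$.
\end{enumerate}
By (ii), $f$ is even in $x$. The space $\cM$ has an involution
\[
f^\iota(w_1,w_2;x_1,x_2)=f(w_2,w_1;\adj x_1,\adj x_2),
\]
where $\adj$ denotes the adjugate matrix.

The group $\Sp_4(\Z)$ is generated by the elements
\[
\mathrm n(X):Z\mapsto Z+X,\qquad \mathrm m(C):Z\mapsto CZC^t,\qquad S:(\tau,z,\tau')\mapsto\Big(-\frac1\tau,\frac z\tau,\tau'-\frac{z^2}\tau\Big),
\]
with $X$ integral symmetric and $C\in\GL_2(\Z)$. The Weil representation \cite{We1} is the right action given by
\begin{gather*}
(f|\mathrm n(X))(w;x)=e(\tr T(x)X)\,f(w;x),\qquad (f|\mathrm m(C))(w;x)=f(w;xC^{-1}),\\
(f|S)(w;x_1,x_2)=\int_V f(w;y,x_2)\,e(-(x_1,y))\,dy .
\end{gather*}
Here $T(x)$ is viewed as a symmetric matrix. No constants appear, because $L$ is unimodular of signature $(2,2)$. The action preserves $\cM$, commutes with $\iota$, and is trivial on a congruence subgroup.

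We call a family of functions $\phi_f(\tau,z)$, linear in $f$, \emph{covariant of index $m$} if
\[
\phi_f(-1/\tau,z/\tau)=\tau^2e(mz^2/\tau)\,\phi_{f|S}(\tau,z).
\]

\subsection{Traces}

For $T\ge0$, let $\Omega_T$ be the set of $x\in V^2$ with $T(x)=T$ whose span has dimension $\operatorname{rank}T$. For $y\in V$ with $\det y>0$, put $\HH_y=\{w_1=yw_2\}\cong\HH$, with hyperbolic measure $d\mu$. If the span of $x$ is $\Q y$, put $\HH_x=\HH_y$. We define
\begin{align*}
\Tr_f(T)&=\sum_{x\in\Gamma\backslash\Omega_T}\frac{f(w_x;x)}{|\Gamma_x|}&&\text{if $T$ has rank }2,\\
\Tr_f(T)&=-\frac1{4\pi}\sum_{x\in\Gamma\backslash\Omega_T}\int^{\mathrm{reg}}_{\Gamma_x\backslash\HH_x}f(w;x)\,d\mu&&\text{if $T$ has rank }1,\\
\Tr_f(0)&=\frac1{288}\CT\big(f(w;0)E_2(w_1)E_2(w_2)\big).
\end{align*}
The sums are finite. The regularized integral is the limit over truncations at the cusps. For a weakly holomorphic function $g$ on a modular curve, Stokes' theorem applied to $gE_2^*\,dw$ gives
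\begin{equation}\label{eq:reg}
\int^{\mathrm{reg}}g\,d\mu=\frac\pi3\sum_{p}\omega_p\CT_p(gE_2).
\end{equation}
Here $p=h\infty$ runs over the cusps, with $h\in\SL_2(\Z)$. The width of $p$ is $\omega_p$, and $\CT_p(gE_2)$ is the constant term of $g(hw)E_2(w)$.

Fix $m>0$ and consider the pairs $(y,p)$, where $\det y=m$ and $p$ is a cusp of $\HH_y$. Their $\Gamma$-orbits are represented by $p=\infty$ and $y=\mat\alpha\beta0\delta$, with $\alpha,\delta>0$ and $\beta$ taken modulo $\alpha\Z+\delta\Z=d\Z$, $d>0$. The width in the variable $w_2$ is $\delta/d$. Hence
\begin{equation}\label{eq:unfold}
\sum_{(y,p)}\omega_p\,(\cdots)=\sum_{\alpha,\delta>0,\ \alpha\delta=m}\delta\int(\cdots)\,d\beta .
\end{equation}

\subsection{Symmetric formal Fourier--Jacobi series}

The Jacobi group is generated by $S$, the elements $\mathrm n(X)$, and $\mathrm m\mat1011$.

\begin{theorem}[{\cite[Theorem 1.2]{Bru}, \cite{Rau}; scalar case \cite{Aok}}]\label{thm:formal}
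Let $k$ be even. Let $\rho$ be a finite-dimensional representation of $\Sp_4(\Z)$ that is trivial on a congruence subgroup. Consider a formal series
\[
G=\sum_{T\ge0}c(T)q^T=\sum_m G_m(\tau,z)\,e(m\tau')
\]
with values in the space of $\rho$. Assume that every $G_m$ is holomorphic on $\HH\times\C$, and that $G_m\,e(m\tau')$ transforms with weight $k$ and type $\rho$ under the Jacobi group. Assume that $G$ satisfies the same law coefficientwise for all $\mathrm m(C)$. Then $G$ converges to a Siegel modular form of weight $k$ and type $\rho$.
\end{theorem}

As in \cite[Definition 2.3]{Bru}, the Fourier--Jacobi expansion of a meromorphic form $G/\Psi$ is the quotient of the expansions of $G$ and $\Psi$.

\subsection{Traces on modular curves}

Let $m>0$ be rational, and let $V_0$ be the space of traceless matrices with the quadratic form $m\det$. Let $\Gamma_0\subseteq\SL_2(\Z)$ be a congruence subgroup containing $-1$. Let $g(w;y)$ be a finite sum of products of a weakly holomorphic modular function in $w$ and a Schwartz function on $V_0$. Assume that $g(hw;hyh^{-1})=g(w;y)$ for $h\in\Gamma_0$. At a cusp $p=h\infty$, write
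\[
g(hw;hyh^{-1})=\sum_n g_{p,n}(y)\,e(nw).
\]
Put $\fb(t)=\int_1^\infty u^{-3/2}e^{-tu}\,du$. For $\det y>0$, let $w_y\in\HH$ be the fixed point of $y$.

\begin{theorem}[{\cite[Theorem 4.5]{BF}}]\label{thm:BF}
The series
\begin{align*}
I(\tau,g)={}&\sum_{y\in\Gamma_0\backslash V_0,\ \det y>0}\frac{g(w_y;y)}{|(\Gamma_0)_y|}\,e(m\tau\det y)-\frac1{4\pi}\int^{\mathrm{reg}}_{\Gamma_0\backslash\HH}g(w;0)\,d\mu\\
&-\sum_p\omega_p\sum_{\varepsilon\in\Q^\times}|\varepsilon|\,e(-m\varepsilon^2\tau)\sum_{n<0}\int g_{p,n}\mat\varepsilon\eta0{-\varepsilon}\,e\Big(-\frac{n\eta}{2\varepsilon}\Big)d\eta\\
&+\sum_p\omega_p\sum_{\varepsilon\in\Q}\frac{\fb(4\pi mv\varepsilon^2)}{8\pi\sqrt{mv}}\,e(-m\varepsilon^2\tau)\int g_{p,0}\mat\varepsilon\eta0{-\varepsilon}\,d\eta
\end{align*}
converges, and its second line is a finite sum. It satisfies
\[
I(-1/\tau,g)=e(1/8)\,\tau^{3/2}I(\tau,\hat g),
\]
where $\hat g$ is the Fourier transform in $y$ for the self-dual measure.
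\end{theorem}

The statement in \cite{BF} concerns a scalar function and one coset of a lattice. The form above follows by linearity, after passing to a smaller group. Our $I$ is half of theirs, because we count stabilizers in $\SL_2(\Z)$. We have also sorted their infinite geodesics by endpoints, and written the sum over $\eta$ modulo $2\varepsilon\omega_p$ as $2|\varepsilon|\omega_p\int d\eta$.

\subsection{Indefinite theta series}

For $\alpha,\delta\in\Q^2$ and $\xi\in\R$, put
\[
s=\alpha_1\delta_2-\alpha_2\delta_1,\qquad r=\alpha_1\delta_2+\alpha_2\delta_1,\qquad \alpha_\xi=\alpha_1+\alpha_2\xi,\qquad\delta_\xi=\delta_1+\delta_2\xi .
\]
Then $s=\alpha_\xi\delta_2-\alpha_2\delta_\xi$. For a Schwartz function $\lambda$ on $\Q^2$, put
\[
\hat\lambda(\alpha_1,\delta_1)=\iint\lambda(\alpha',\delta')\,e(-\alpha_1\delta'-\delta_1\alpha')\,d\alpha'd\delta'.
\]

\begin{lemma}\label{lem:theta}
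Fix $\alpha_2\neq0$ and $\delta_2>0$, and put $m=\alpha_2\delta_2$ and $\xi=\im z/v$. Set
\[
k=|s|+\frac{\sqrt m}{2\pi\sqrt v}\,\fb\Big(\frac{\pi vs^2}m\Big)\quad\text{if }\alpha_2>0,\qquad k=s\sgn\alpha_\xi\quad\text{if }\alpha_2<0 .
\]
Then the series
\[
\Theta_\lambda(\tau,z)=\sum_{\alpha_1,\delta_1}\lambda(\alpha_1,\delta_1)\,(k+s\sgn\delta_\xi)\,e(\alpha_1\delta_1\tau+rz)
\]
satisfies $\Theta_\lambda(-1/\tau,z/\tau)=\tau^2e(mz^2/\tau)\,\Theta_{\hat\lambda}(\tau,z)$ on a dense open set.
\end{lemma}

\begin{proof}
Give $\R^2$ the quadratic form $Q(\nu)=\nu_1\nu_2$, and put $E(t)=2\int_0^te^{-\pi u^2}du$. For a rational vector $c\ne0$ in the cone $\nu_1\le0\le\nu_2$, put
\[
\rho^c(\nu)=E\big((c,\nu)\sqrt{v/|Q(c)|}\big)\ \text{ if }Q(c)<0,\qquad \rho^c(\nu)=\sgn(c,\nu)\ \text{ if }Q(c)=0 .
\]
By \cite[Proposition 2.7]{Zwe}, applied to cosets of a lattice, the series
\[
\vartheta_\lambda(\tau,\mathbf z)=\sum_\nu\lambda(\nu)\,(\rho^{c}-\rho^{c'})(\nu+\im\mathbf z/v)\,e\big(Q(\nu)\tau+(\nu,\mathbf z)\big)
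\]
satisfies $\vartheta_\lambda(-1/\tau,\mathbf z/\tau)=\tau\,e(Q(\mathbf z)/\tau)\,\vartheta_{\hat\lambda}(\tau,\mathbf z)$ away from the jumps of the signs.

Take $c'=(-1,0)$. Take $c=(-\alpha_2,\delta_2)$ if $\alpha_2>0$, and $c=(0,1)$ if $\alpha_2<0$. Substitute $\mathbf z=z(\alpha_2,\delta_2)+t(-\alpha_2,\delta_2)$, so that $Q(\mathbf z)=m(z^2-t^2)$. Applying the Wirtinger derivative $(2\pi i)^{-1}\partial_t$ at $t=0$ raises the weight to $2$. The result is $\Theta_\lambda$. For $\alpha_2>0$ this uses the identity
\[
xE(x)+\frac{e^{-\pi x^2}}\pi=|x|+\frac{\fb(\pi x^2)}{2\pi}
\]
at $x=s\sqrt{v/m}$.
\end{proof}

\subsection{Weierstrass series}\label{ss:wp}

For a Schwartz function $\lambda$ on $\Q^2$, put $\lambda^\vee(k,r)=\int\lambda(k,l)e(rl)\,dl$. With $\xi=\im z/v$, the Lipschitz formula gives
\begin{align*}
\wp_\lambda(\tau,z)&:=\frac1{(2\pi i)^2}\sum_k\sum_l\frac{\lambda(k,l)}{(z+k\tau+l)^2}=\sum_{r(k+\xi)>0}|r|\,\lambda^\vee(k,r)\,e\big(r(z+k\tau)\big),\\
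\cE_\lambda(\tau)&:=\frac1{(2\pi i)^2}\sum_k\sum_{l:\,(k,l)\ne0}\frac{\lambda(k,l)}{(k\tau+l)^2}=B(\nu)+\sum_{rk>0}|r|\,\lambda^\vee(k,r)\,e(rk\tau).
\end{align*}
Here $B(\nu)$ is the contribution of $k=0$. It is a linear functional of $\nu=\lambda^\vee(0,\cdot)$.

Add $\frac1{12}E_2(\tau)\int\lambda$ to either series. The result is a finite combination of values of the Weierstrass $\wp$-function \cite[Chapter III]{We2}. It therefore transforms under $\SL_2(\Z)$ as if the double sum converged absolutely. Since $E_2^*$ is modular, the same holds if we add $\frac1{4\pi v}\int\lambda$ instead.

\begin{lemma}\label{lem:res}
Let $g(w;\alpha,\beta)=\sum_ng_n(\alpha,\beta)e(nw)$ be a finite sum of products of a weakly holomorphic modular function and a Schwartz function on $\Q^2$. Assume that $g(hw;(\alpha,\beta)h^{-1})=g(w;\alpha,\beta)$ for $h\in\SL_2(\Z)$. Put $\nu(\alpha)=\int g_0(\alpha,\beta)\,d\beta$. Then
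\[
B(\nu)+\sum_{\alpha u>0}|\alpha|\int g_{-\alpha u}(\alpha,\beta)\,e(u\beta)\,d\beta=-\frac1{12}\CT\big(g(w;0,0)E_2(w)\big).
\]
\end{lemma}

\begin{proof}
Put $\lambda_w(u,l)=\iint g(w;\alpha,\beta)\,e(u\beta-l\alpha)\,d\alpha\,d\beta$. It has the same equivariance as $g$, and $\int\lambda_w=g(w;0,0)$. So
\[
\cE_{\lambda_w}(w)+\tfrac1{12}\,g(w;0,0)E_2(w)
\]
is a weakly holomorphic form of weight $2$ for $\SL_2(\Z)$. Its constant term vanishes by the residue theorem, and this is the assertion.
\end{proof}

\section{The generating series and its boundary terms}\label{sec:series}

In this section we define the full generating series. Its terms of indefinite index depend on the choice of a strip, as the Fourier expansion of a function with poles must.

\subsection{Boundary terms}

We write $x\in V^2$ as a matrix $\mat\alpha\beta\gamma\delta$ whose entries are row vectors in $\Q^2$. For row vectors $\alpha,\delta$ and a column vector $u$, put
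\[
a=\delta u,\qquad b=-\alpha u,\qquad W_f(\alpha,\delta,u)=\int_{\Q^2}c\Big(a,b;\mat\alpha\beta0\delta\Big)\,e(\beta u)\,d\beta .
\]
This vanishes unless $\alpha,\delta,u$ have entries in $N^{-1}\Z$, $a,b\ge-A$, and $u\ne0$. The last condition comes from (iv). A triple $(\alpha,\delta,u)$ with these properties and with $s\neq0$ is called a \emph{boundary term}. Its index is the indefinite form $T=[\alpha_1\delta_1,r,\alpha_2\delta_2]$, and its contribution is
\[
-\tfrac14\,|s|\,W_f(\alpha,\delta,u)\,q^T .
\]

The definitions give
\begin{equation}\label{eq:sym}
W_f(\alpha,\delta,u)=W_f(-\alpha,-\delta,-u)=W_{f^\iota}(\delta,\alpha,-u)=W_{f|\mathrm m(C)}(\alpha C,\delta C,C^{-1}u).
\end{equation}
If $u_1=0$, then $a$ and $b$ do not involve $(\alpha_1,\delta_1)$, and $W_f$ is a Schwartz function of this pair. In the formula for $W_{f|S}$, the integral over $\beta_1$ then sets the lower left entry of the integration variable $y$ to zero. Therefore
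\begin{equation}\label{eq:WS}
W_{f|S}=\widehat{W_f}\quad\text{as functions of }(\alpha_1,\delta_1),\quad\text{if }u_1=0 .
\end{equation}

Let $t\in\R^2$ be a column vector of irrational slope. We call a boundary term \emph{active at $t$} if
\begin{equation}\label{eq:active}
(\alpha t)(\delta t)>0\qquad\text{and}\qquad a\,|\alpha t|+b\,|\delta t|<0 .
\end{equation}
For a line $\ell\subset\Q^2$, let $P_{f,\ell,t}$ be the formal sum of the contributions of the terms with $u\in\ell$ that are active at $t$. Activity depends only on the line through $t$, and it is preserved by the first two symmetries in \eqref{eq:sym}. The third symmetry gives
\begin{equation}\label{eq:Pequi}
P_{f,\ell,t}(CZC^t)=P_{f|\mathrm m(C),\,C^{-1}\ell,\,C^{-1}t}(Z).
\end{equation}

\subsection{Wall crossing}

Put $\ell_0=\Q\binom01$ and $K=(AN^2)!$. Let
\[
\mathcal D=\{(\tau,z)\in\HH\times\C: Kz\in\Z\tau+\Z\}.
\]
A meromorphic function on $\HH\times\C$ is \emph{admissible} if its poles lie on $\mathcal D$ and have order at most $2$. For irrational $\xi$, the \emph{strip of $\xi$} is the set where $K\im z/v$ lies strictly between $\lfloor K\xi\rfloor$ and $\lfloor K\xi\rfloor+1$.

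\begin{lemma}\label{lem:wall}
Let $t=\binom1\xi$, and consider the terms with $u\in\ell_0$ that are active at $t$. This set depends only on the strip of $\xi$, and its elements satisfy $\alpha_2\delta_2\ge-A^2N^2$. For each $m$, the coefficient of $e(m\tau')$ in $P_{f,\ell_0,t}$ converges absolutely in the strip of $\xi$. It continues to an admissible function that does not depend on $\xi$.
\end{lemma}

\begin{proof}
Here $a=\delta_2u_2$ and $b=-\alpha_2u_2$, and one of them is negative. If $a<0$, then $N\delta_2$ and $Nu_2$ are nonzero integers of absolute value at most $AN^2$. If $b<0$, the same holds for $N\alpha_2$ and $Nu_2$. If $m=\alpha_2\delta_2<0$, then both $a$ and $b$ are negative. This gives the lower bound on $m$. It also shows that finitely many triples $(\alpha_2,\delta_2,u_2)$ occur for each $m$.

Fix such a triple. By \eqref{eq:sym} we may assume $a<0$ and $\delta_2>0$. Then \eqref{eq:active} says that $\alpha_\xi\delta_\xi>0$ and $\delta_2|\alpha_\xi|>\alpha_2|\delta_\xi|$. Since $s=\alpha_\xi\delta_2-\alpha_2\delta_\xi$, we obtain
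\begin{equation}\label{eq:signs}
|s|\cdot\mathbf 1_{\mathrm{active}}=
\begin{cases}
\frac12\,s\,(\sgn s+\sgn\delta_\xi)&\text{if }\alpha_2\ge0,\\[2pt]
\frac12\,s\,(\sgn\alpha_\xi+\sgn\delta_\xi)&\text{if }\alpha_2<0 .
\end{cases}
\end{equation}
These signs jump only for $\xi\in K^{-1}\Z$.

Let $\xi$ and $\xi'=\im z/v$ vary in a compact interval. We have
\[
|e(\alpha_1\delta_1\tau+rz)|=\exp\big(-2\pi v(\alpha_{\xi'}\delta_{\xi'}-m\xi'^2)\big).
\]
Consider the active terms with $|\delta_1|$ large, and also with $|\alpha_1|$ large if $\alpha_2<0$. They do not depend on $\xi$, and their sum converges normally.

The other active terms lie on finitely many half-lines. On each of them $\delta_1$ is constant, or else $\alpha_2<0$ and $\alpha_1$ is constant. In the first case we sum $e(\alpha_1(\delta_1\tau+\delta_2z))$ against a linear function times an $N$-periodic function of $\alpha_1$. This converges in the strip of $\xi$ to a rational function of $e((\delta_1\tau+\delta_2z)/N)$. Its poles are at most double and lie where $N(\delta_1\tau+\delta_2z)\in\Z$, hence on $\mathcal D$. The second case is symmetric.

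When $\xi$ crosses a wall, \eqref{eq:signs} changes by $\pm s$ along one or two complete lines. The two halves of the sum over a complete line continue to opposite rational functions. So the continuation does not change.
\end{proof}

\subsection{The generating series}

Fix an irrational $\xi$ and put $t_{\ell_0}=\binom1\xi$. For a line $\ell=\Q u\neq\ell_0$, put $t_\ell=\binom\varepsilon1$, where $\varepsilon$ is a small irrational number with the sign of $\xi-u_2/u_1$. By Lemma~\ref{lem:wall} and $\GL_2(\Z)$-equivariance, the walls of $\ell$ are discrete in $\mathbb P^1(\R)\setminus\{\ell\}$. So we can take $\varepsilon$ so small that shrinking it does not change the active terms with $u\in\ell$.

We define
\begin{equation}\label{eq:F}
F_{f,\xi}=\sum_{T\ge0}\Tr_f(T)\,q^T+\sum_\ell P_{f,\ell,t_\ell}=\sum_m\phi_{f,m}(\tau,z)\,e(m\tau').
\end{equation}

Let $u\notin\ell_0$ and $m=\alpha_2\delta_2$. Note that
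\begin{equation}\label{eq:u1s}
a\alpha_2+b\delta_2=-u_1s\neq0 .
\end{equation}
Letting $\varepsilon\to0$ in \eqref{eq:active}, we find that the term $(\alpha,\delta,u)$ occurs in \eqref{eq:F} exactly in the following cases:
\begin{enumerate}
\item[(a)] $m>0$ and $a|\alpha_2|+b|\delta_2|<0$;
\item[(b)] $\delta_2=0$, $a<0$ and $\delta_1\alpha_2(\xi-u_2/u_1)>0$;
\item[(c)] $\alpha_2=0$, $b<0$ and $\alpha_1\delta_2(\xi-u_2/u_1)>0$.
\end{enumerate}

\begin{lemma}\label{lem:finite}
For every $R$, only finitely many boundary terms occurring in \eqref{eq:F} satisfy $\alpha_2\delta_2\le R$ and $\alpha_\xi\delta_\xi\le R$.
\end{lemma}

\begin{proof}
If $u\in\ell_0$, there are finitely many triples $(\alpha_2,\delta_2,u_2)$. For each of them, $\alpha_\xi$ and $\delta_\xi$ lie in fixed translates of $N^{-1}\Z$. So $0<\alpha_\xi\delta_\xi\le R$ has finitely many solutions.

In case (a) there are finitely many pairs $(\alpha_2,\delta_2)$. Since $a,b\ge-A$, there are then finitely many $(a,b)$, and by \eqref{eq:u1s} finitely many $s$. The identity
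\[
4m\,\alpha_\xi\delta_\xi=(r+2m\xi)^2-s^2
\]
bounds $r$. Finally $u$ is determined by $\alpha,\delta,a,b$, because $s\ne0$.

In case (b) we have $-A\le\delta_1u_1<0$, which leaves finitely many pairs $(\delta_1,u_1)$. Moreover
\begin{equation}\label{eq:exponent}
\alpha_\xi\delta_\xi=b\,|\delta_1/u_1|+|\delta_1\alpha_2|\cdot|\xi-u_2/u_1| .
\end{equation}
Here $b\ge-A$, while $|\alpha_2|$ and $|\xi-u_2/u_1|$ are bounded away from zero. This bounds $b$, $\alpha_2$ and $u_2$, and hence $\alpha_1$. Case (c) is symmetric.
\end{proof}

\section{The coefficients of nonzero index are meromorphic Jacobi forms}\label{sec:nonzero}

The aim of this section is to treat $\phi_{f,m}$ for $m\neq0$. The restriction of $f$ to a Hecke correspondence can have nonzero constant terms, in spite of (iv). These produce the nonholomorphic terms in Theorem~\ref{thm:BF}, which the boundary terms with $u\in\ell_0$ cancel.

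\begin{proposition}\label{prop:nonzero}
Let $m\ne0$. The series $\phi_{f,m}$ converges absolutely in the strip of $\xi$. It continues to an admissible function, which is independent of $\xi$ and covariant of index $m$.
\end{proposition}

\begin{proof}
Suppose first that $m<0$. Only terms with $u\in\ell_0$ occur. By \eqref{eq:signs}, each triple $(\alpha_2,\delta_2,u_2)$, normalized by $\delta_2>0$, contributes $-\frac18\Theta_{W_f}$. The assertion follows from Lemma~\ref{lem:theta}, Lemma~\ref{lem:wall} and \eqref{eq:WS}.

Now let $m>0$, and let $x_2\in V$ have determinant $m$. Write $x_1=x_2(\kappa+y)$ with $\kappa\in\Q$ and $y\in V_0$. This is an orthogonal decomposition of $V$, with
\[
\det x_1=m\kappa^2+m\det y,\qquad (x_1,x_2)=2m\kappa .
\]
The second projection identifies $\Gamma_{x_2}$ with a congruence subgroup $\Gamma_0\ni-1$. Theorem~\ref{thm:BF} applies to
\[
g_{x_2,\kappa}(w;y)=f\big(x_2w,w;\,x_2(\kappa+y),x_2\big).
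\]
Put
\[
\Phi_f(\tau,z)=\sum_{x_2\in\Gamma\backslash V,\ \det x_2=m}\ \sum_{\kappa\in\Q}I(\tau,g_{x_2,\kappa})\,e(m\kappa^2\tau+2m\kappa z).
\]
This is a finite sum of products of series $I$ with unary theta functions. Under $S$, the latter acquire the factor $e(-1/8)\,\tau^{1/2}e(mz^2/\tau)$ and a Fourier transform in $\kappa$. Hence $\Phi_f$ is covariant of index $m$.

The first line in Theorem~\ref{thm:BF} contributes the traces $\Tr_f([n,r,m])$ of rank $2$ and of rank $1$.

For the other two lines we apply \eqref{eq:unfold}. Thus $x_2=\mat{\alpha_2}{\beta_2}0{\delta_2}$ with $\alpha_2,\delta_2>0$, and $y=\mat\varepsilon\eta0{-\varepsilon}$. Then $x_1$ is upper triangular, with entries
\[
\alpha_1=\alpha_2(\kappa+\varepsilon),\qquad\delta_1=\delta_2(\kappa-\varepsilon),\qquad\beta_1=\alpha_2\eta+\beta_2(\kappa-\varepsilon).
\]
So $s=2m\varepsilon$, and $\delta_2\iint d\beta_2\,d\eta$ becomes $m\int d\beta$. The coefficients at the cusp are
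\[
g_{\infty,n}=\sum_{a\alpha_2+b\delta_2=n\delta_2}c(a,b;x)\,e(a\beta_2/\delta_2).
\]

Consider the second line, where $s\neq0$. Each pair $(a,b)$ equals $(\delta u,-\alpha u)$ for a unique $u$. Put $p_2=-\eta/(2\varepsilon)$ and $p_1=x_2p_2$. The vector $\binom{p_2}1$ is an eigenvector of $y$ with eigenvalue $-\varepsilon$, which gives $\beta=p_1\delta-p_2\alpha$. Therefore
\[
e(a\beta_2/\delta_2)\,e(np_2)=e(ap_1+bp_2)=e(\beta u).
\]
The condition $n<0$ is condition (a). So the second line gives $-\frac12|s|W_f$ for each term of type (a) with $\alpha_2,\delta_2>0$. By \eqref{eq:sym}, this is the total contribution of the terms of type (a).

In the third line, the pairs $(a,b)$ with $n=0$ correspond to the vectors $u\in\ell_0$, by $u_2=a/\delta_2$. Allowing both signs of $(\alpha_2,\delta_2)$, we obtain
\begin{equation}\label{eq:nonhol}
\frac{\sqrt m}{16\pi\sqrt v}\sum_{\alpha_2\delta_2=m}\ \sum_{u\in\ell_0}\ \sum_{\alpha_1,\delta_1}W_f(\alpha,\delta,u)\,\fb\Big(\frac{\pi vs^2}m\Big)\,e(\alpha_1\delta_1\tau+rz).
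\end{equation}
Thus the traces and the terms of type (a) add up to $\Phi_f$ minus \eqref{eq:nonhol}. This difference is holomorphic on $\HH\times\C$.

By (iv), the vector $u=0$ does not contribute to \eqref{eq:nonhol}. For $u_2\neq0$, exactly one of $a$ and $b$ is negative. Use \eqref{eq:sym} to normalize the triple $(\alpha_2,\delta_2,u_2)$ so that $a<0<\delta_2$. By \eqref{eq:signs}, its contribution to $P_{f,\ell_0,t_{\ell_0}}$ equals $-\frac18\Theta_W$ plus its contribution to \eqref{eq:nonhol}. Here $W$ is $W_f$ or $W_{f^\iota}$. Adding up, we get
\[
\phi_{f,m}=\Phi_f-\frac18\sum_{(\alpha_2,\delta_2,u_2)}\Theta_W .
\]
This is covariant by Lemma~\ref{lem:theta} and \eqref{eq:WS}. The remaining assertions follow from Lemma~\ref{lem:wall}.
\end{proof}

\section{The coefficient of index zero is a meromorphic Jacobi form}\label{sec:zero}

The aim of this section is to prove the same statement for $m=0$. We split $\phi_{f,0}$ into pieces, each of which is covariant up to a multiple of $1/v$, and show that these multiples cancel.

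A boundary term of index zero has either $\delta_2=0$ or $\alpha_2=0$, and $\iota$ exchanges the two kinds. Let $\Xi^{\mathrm I}_f$ be the sum of the contributions of type (b). Let $\Xi^{\mathrm{II}}_f$ be the sum of those with $\delta_2=0$ and $u\in\ell_0$. Put
\[
R_f(\tau)=\sum_{n\ge0}\Tr_f([n,0,0])\,e(n\tau).
\]
Since $R_{f^\iota}=R_f$, we have
\begin{equation}\label{eq:split}
\phi_{f,0}=\Xi_f+\Xi_{f^\iota},\qquad\Xi_f=\Xi^{\mathrm I}_f+\Xi^{\mathrm{II}}_f+\tfrac12R_f .
\end{equation}

\subsection{Sums over Hecke matrices}

For a function $g(w;y)$ on $\HH\times V$ that is Schwartz in $y$, put
\[
g^\flat(w;M)=\iint g\Big(w;\mat\alpha\beta\gamma\delta\Big)\,e(-j\alpha-k\beta)\,d\alpha\,d\beta,\qquad M=\mat\delta j{-\gamma}k .
\]
A change of variables and Fourier inversion give two rules.
\begin{enumerate}
\item[(H1)] If $g(hw;yh^{-1})=g(w;y)$ for some $h\in\SL_2(\Z)$, then $g^\flat(hw;hM)=g^\flat(w;M)$.
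\item[(H2)] If $\hat g$ is the Fourier transform of $g$ on $V$, as in the definition of $f|S$, then $\hat g^\flat(w;MS_0)=g^\flat(w;M)$, where $S_0=\mat0{-1}10$.
\end{enumerate}
Suppose that $g=\sum_bg_b(y)e(bw)$ satisfies the hypothesis of (H1) for $h=\mat1101$. For $d,k>0$ and $M=\mat dj0k$, Fourier inversion in $j$ gives
\begin{equation}\label{eq:hecke}
\frac1k\sum_{j\in\Q/k\Z}g^\flat(M\tau;M)=\sum_{\alpha\in\Q}e(\alpha d\tau)\int g_{k\alpha}\mat\alpha\beta0d\,e(-k\beta)\,d\beta .
\end{equation}

Below, $\sum_M$ runs over the rational matrices of positive determinant, modulo $\SL_2(\Z)$ on the left. They are represented by the matrices $\mat dj0k$ above. All these sums have finitely many nonzero terms. Put $f_a(w;x)=\sum_bc(a,b;x)e(bw)$, and define
\begin{align*}
H_f(\tau)&=\sum_M\big(f_{-\det M}(\,\cdot\,;\,\cdot\,,0)\big)^\flat(M\tau;M),\\
C_f&=\iint\CT\Big(f_0\big(w;\mat\alpha\beta00,0\big)E_2(w)\Big)\,d\alpha\,d\beta .
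\end{align*}

\subsection{The three pieces}

\begin{lemma}\label{lem:I}
The series $\Xi^{\mathrm I}_f$ continues to an admissible function independent of $\xi$, and $\Xi^{\mathrm I}_f-H_f/(8\pi v)$ is covariant of index $0$.
\end{lemma}

\begin{proof}
Let $f_a^\flat(w;M;u,l)$ be the transform $\flat$, in the variable $y$, of
\[
\iint f_a\Big(w;y,\mat{\alpha_2}{\beta_2}00\Big)\,e(u\beta_2-l\alpha_2)\,d\alpha_2\,d\beta_2 .
\]
It is invariant under $(w,M,(u,l))\mapsto(hw,hM,(u,l)h^{-1})$ for $h\in\SL_2(\Z)$. So the Schwartz function
\[
\lambda_M(\kappa,\mu)=f^\flat_{-\det M}\big(M\tau;M;(\kappa,\mu)\adj M\big)
\]
depends only on $\tau$ and on the coset of $M$. We claim that
\begin{equation}\label{eq:XiI}
\Xi^{\mathrm I}_f=-\frac12\sum_M\frac{\wp_{\lambda_M}(\tau,z)}{\det M}.
\end{equation}

Take $M=\mat dj0k$, and put $a=-dk$, $\delta=(d,0)$ and $u=\binom{-k}{u_2}$. Then
\[
\lambda_M^\vee(u_2/k,\,d\alpha_2)=d\,e(j\alpha_2u_2/k)\iint f_a\Big(M\tau;\mat\alpha\beta0\delta\Big)\,e(\beta u-j\alpha_1)\,d\alpha_1\,d\beta .
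\]
Sum over $j$ modulo $k$, as in \eqref{eq:hecke}. In the $b$-th coefficient of $f_a$, this selects $\alpha_1=(b+\alpha_2u_2)/k$, that is, $b=-\alpha u$. Hence
\[
\sum_j\frac{\wp_{\lambda_M}(\tau,z)}{dk}=\sum_{\alpha_2(\xi+u_2/k)>0}\ \sum_{\alpha_1}|d\alpha_2|\,W_f(\alpha,\delta,u)\,e(d\alpha_1\tau+d\alpha_2z).
\]
The series converges absolutely by \eqref{eq:exponent}. As $d$ and $k$ vary, we get the terms of type (b) with $\delta_1>0$. Those with $\delta_1<0$ contribute the same amount, which proves \eqref{eq:XiI}.

The support of $\lambda_M$ lies in $(N^2\det M)^{-1}\Z^2\subseteq K^{-1}\Z^2$, so \eqref{eq:XiI} is admissible. By Fourier inversion, $\sum_M(\det M)^{-1}\int\lambda_M=H_f$. So subtracting $H_f/(8\pi v)$ completes each $\wp_{\lambda_M}$ as in Subsection~\ref{ss:wp}. Covariance then follows from (H2) and the substitution $M\mapsto MS_0$, $(\kappa,\mu)\mapsto(\kappa,\mu)S_0$.
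\end{proof}

\begin{lemma}\label{lem:II}
The function $\Xi^{\mathrm{II}}_f+C_f/(192\pi v)$ is covariant of index $0$.
\end{lemma}

\begin{proof}
Here $a=0$. A term is active if and only if $\alpha_2u_2>0$ and $\delta_1\alpha_\xi>0$. For fixed $(\alpha_2,u_2)$, define $\lambda$ by $\lambda^\vee(\alpha_1,\delta_1)=W_f(\alpha,\delta,u)$. Then
\[
\Xi^{\mathrm{II}}_f=-\frac14\sum_{\alpha_2u_2>0}|\alpha_2|\,\wp_\lambda(\tau,\alpha_2z).
\]
By \eqref{eq:WS}, passing to $f|S$ replaces $\lambda(k,l)$ by $\lambda(-l,k)$. Hence
\[
\Xi_f^{\mathrm{II}}-\frac1{16\pi v}\sum_{\alpha_2u_2>0}|\alpha_2|\int\lambda
\]
is covariant. Now put
\[
g(w;\alpha_2,\beta_2)=\iint f_0\Big(w;\mat{\alpha_1}{\beta_1}00,\mat{\alpha_2}{\beta_2}00\Big)\,d\alpha_1\,d\beta_1 .
\]
Then $\int\lambda=\int g_{-\alpha_2u_2}(\alpha_2,\beta_2)\,e(u_2\beta_2)\,d\beta_2$, and $g_0=0$ by (iv). Lemma~\ref{lem:res} gives $\sum|\alpha_2|\int\lambda=-C_f/12$.
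\end{proof}

\begin{lemma}\label{lem:R}
The function $R_f$ is holomorphic on $\HH$, and
\[
\tfrac12R_f+\frac{H_f}{8\pi v}-\frac{C_f}{192\pi v}
\]
is covariant of index $0$.
\end{lemma}

\begin{proof}
Let $\tilde c(a,b;y)$ be the coefficients of $f(w;y,0)E_2(w_2)$. For scalars $\alpha,\delta,u$, put
\[
\widetilde W(\alpha,\delta,u)=\int\tilde c\Big(\delta u,-\alpha u;\mat\alpha\beta0\delta\Big)\,e(u\beta)\,d\beta .
\]
This is an even function of the triple. By \eqref{eq:reg} and \eqref{eq:unfold},
\[
R_f=\Tr_f(0)-\frac1{12}\sum_{\alpha,\delta>0}\sum_u\delta\,\widetilde W(\alpha,\delta,u)\,e(\alpha\delta\tau).
\]
Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the sums of $\delta\,\widetilde W\,e(\alpha\delta\tau)$ over the respective ranges
\[
\{\alpha,\delta>0,\ u=0\},\qquad\{\delta>0>u,\ \alpha\in\Q\},\qquad\{\alpha,u>0,\ \delta\in\Q\}.
\]
By evenness, the terms of $\Sigma_1$ with $\alpha<0$ cancel the terms of $\Sigma_2$ with $\delta<0$. So
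\[
R_f=\Tr_f(0)-\tfrac1{12}(\Sigma_0+\Sigma_1+\Sigma_2-C'),\qquad C'=\sum_{\delta>0>u}\delta\,\widetilde W(0,\delta,u).
\]

For each $b$, put
\[
g^{(b)}(w;y)=\sum_a\tilde c(a,b;\adj y)\,e(aw).
\]
It satisfies the hypothesis of (H1) for all $h\in\SL_2(\Z)$, because the factor $E_2$ is in the other variable. Apply Lemma~\ref{lem:res} to $g^{(0)}\big(w;\mat\alpha\beta00\big)$. With $\nu(\delta)=\widetilde W(0,\delta,0)$, it gives $B(\nu)+2C'=-24\Tr_f(0)$. Therefore
\begin{equation}\label{eq:R}
R_f=-\tfrac1{12}\big(\tfrac12B(\nu)+\Sigma_0+\Sigma_1+\Sigma_2\big).
\end{equation}

We treat the three sums in turn. Define $\lambda$ by $\lambda^\vee(\alpha,\delta)=\widetilde W(\alpha,\delta,0)$. Then $\frac12B(\nu)+\Sigma_0=\frac12\cE_\lambda$ and $\int\lambda=C_f$. The proof of \eqref{eq:WS} applies to $\widetilde W(\cdot,\cdot,0)$. So, as in Lemma~\ref{lem:II}, the function $\frac12B(\nu)+\Sigma_0+C_f/(8\pi v)$ is covariant.

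Next, \eqref{eq:hecke} with $(d,k)=(\delta,-u)$ gives
\[
\Sigma_1-\frac{3H_f}{\pi v}=\sum_M\big(f_{-\det M}(\,\cdot\,;\,\cdot\,,0)\big)^\flat(M\tau;M)\;E_2^*(M\tau)\,\frac{d(M\tau)}{d\tau}.
\]
This is covariant by (H1) and (H2).

Finally, \eqref{eq:hecke} with $(d,k)=(\alpha,u)$ gives
\[
\Sigma_2=\frac1{2\pi i}\frac d{d\tau}\sum_M\frac{(g^{(-\det M)})^\flat(M\tau;M)}{\det M}.
\]
By (H1) and (H2), the inner sum transforms with weight $0$. Its derivative is therefore covariant. Inserting the three results into \eqref{eq:R} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:zero}
Proposition~\ref{prop:nonzero} also holds for $m=0$.
\end{proposition}

\begin{proof}
The corrections in Lemmas~\ref{lem:I}, \ref{lem:II} and~\ref{lem:R} add up to zero. So $\Xi_f$ is covariant, and by \eqref{eq:split} so is $\phi_{f,0}$. Convergence, admissibility and independence of $\xi$ follow from Lemmas~\ref{lem:wall}, \ref{lem:I} and~\ref{lem:R}.
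\end{proof}

\section{Modularity of the generating series}\label{sec:mod}

We now remove the poles and apply Theorem~\ref{thm:formal}. We use that $\chi_{10}$ vanishes to order $2$ on the $\Sp_4(\Z)$-translates of $\{z=0\}$, and nowhere else \cite{Igu}. The $\Sp_4(\Q)$-translates of $\{z=0\}$ give Humbert surfaces of square discriminant.

\begin{theorem}\label{thm:main}
For every $f\in\cM$, the series \eqref{eq:F} is the Fourier--Jacobi expansion of a meromorphic Siegel modular form $F_f$ of weight $2$. We have
\[
F_f|_2\,\sigma=F_{f|\sigma}\qquad\text{for all }\sigma\in\Sp_4(\Z).
\]
The poles of $F_f$ have order at most $2$ and lie on finitely many Humbert surfaces of square discriminant.
\end{theorem}

\begin{proof}
The function $\chi_{10}(\tau,Kz,K^2\tau')$ is modular for a subgroup of finite index in $\Sp_4(\Z)$. Let $\Psi$ be the product of its translates over the cosets. This is a nonzero Siegel modular form of level one and of some even weight $k$. It vanishes to order at least $2$ wherever $(\tau,z)\in\mathcal D$. This condition does not involve $\tau'$, so every Fourier--Jacobi coefficient of $\Psi$ vanishes to order at least $2$ on $\mathcal D$.

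The indices $m$ in \eqref{eq:F} lie in $N^{-2}\Z$ and are at least $-A^2N^2$. So we can form the product
\[
G_f=\Psi\cdot\sum_m\phi_{f,m}\,e(m\tau').
\]
By Propositions~\ref{prop:nonzero} and~\ref{prop:zero}, its Fourier--Jacobi coefficients are holomorphic on $\HH\times\C$ and transform under $S$ with weight $k+2$. The coefficient of $q^T$ in \eqref{eq:F} involves only the values $f(\cdot\,;x)$ with $T(x)=T$. This gives the transformation law under $\mathrm n(X)$.

We next prove the symmetry. The Fourier series of $G_f$ is $\Psi F_{f,\xi}$, for any irrational $\xi$. A boundary term of index $T$ contributes to the coefficient of $q^{T_0}$ only if $T_0-T\ge0$. This bounds $\alpha_2\delta_2$ and $\alpha_\xi\delta_\xi$, which are the values of $T$ at $\binom01$ and $\binom1\xi$. By Lemma~\ref{lem:finite}, every Fourier coefficient on the right of
\begin{equation}\label{eq:G}
G_f=\Psi\sum_{T\ge0}\Tr_f(T)\,q^T+\sum_\ell\Psi P_{f,\ell,t_\ell}
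\end{equation}
is therefore a finite sum.

The product $\Psi P_{f,\ell_0,t}$ does not depend on $t$. Indeed, by Lemma~\ref{lem:wall}, its Fourier--Jacobi coefficients are expansions of fixed functions that are holomorphic on $\HH\times\C$. Such a function has the same Fourier coefficients in every strip. Since $\Psi(CZC^t)=\Psi(Z)$, it follows from \eqref{eq:Pequi} that $\Psi P_{f,\ell,t}$ is well defined and independent of $t$ for every $\ell$.

The substitution $Z\mapsto CZC^t$ therefore carries the summands of \eqref{eq:G} for $f$ to those for $f|\mathrm m(C)$, permuting the lines $\ell$. For the first sum this uses $\Tr_{f|\mathrm m(C)}(C^tTC)=\Tr_f(T)$. Hence
\[
G_f(CZC^t)=G_{f|\mathrm m(C)}(Z).
\]

If $T$ is not positive semidefinite, the lower right entry of $C^tTC$ is unbounded below as $C$ varies. The indices $m$ are bounded below uniformly on $\cM$. So $G_f$ is supported on $T\ge0$.

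Let $U\subseteq\cM$ be the finite-dimensional span of the functions $f|\sigma$. We have shown that $f'\mapsto G_{f'}$ is a series with values in the dual of $U$ that satisfies the hypotheses of Theorem~\ref{thm:formal}. It is therefore a holomorphic Siegel modular form. The quotient $F_f=G_f/\Psi$ has the stated expansion and transformation law.

Modulo $\Sp_4(\Z)$, the divisor of $\Psi$ consists of finitely many $\Sp_4(\Q)$-translates of $\{z=0\}$. We have $\Sp_4(\Q)=\Sp_4(\Z)P(\Q)$, where $P$ is the Klingen parabolic subgroup. So each component is $\Sp_4(\Z)$-equivalent to a surface $\{z=\kappa\tau+\mu\}$ with $\kappa,\mu\in\Q$. Suppose that $\Psi$ vanishes to order $e$ on such a surface. Then its Fourier--Jacobi coefficients vanish there to order at least $e$. Those of every $G_{f'}$ vanish to order at least $e-2$, and so does $G_{f'}$ itself. This bounds the order of the poles.
\end{proof}

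\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put
\[
f(w;x)=\sum_{h\in\Gamma'\backslash\Gamma}g(hw)\,\varphi(hx).
\]
This lies in $\cM$ for suitable $N$ and $A$. Unfolding shows that $\Tr_f(T)$ is the sum in Theorem~\ref{thm:A} when $T>0$. All boundary terms have indefinite index, so $F=F_f$ has the required properties.
\end{proof}

\section{Application: Correlations of singular moduli under the class group}\label{sec:app}

In this section we take $N=1$ and $f(w;x)=g(w)\mathbf 1_{L^2}(x)$. Here $g$ is a polynomial in $j(w_1)$ and $j(w_2)$ whose Fourier expansion has constant term zero. Then $f|\sigma=f$ for all $\sigma$, so $F_g:=F_f$ has level one.

\begin{proposition}\label{prop:class}
Let $D<0$ be a fundamental discriminant and $\fc\in\Cl(D)$. Then
\[
\Tr_f(T_\fc)=\frac1{2u_D}\sum_{\fa\in\Cl(D)}\big(g(\fa,\fa\fc)+g(\fa\fc,\fa)\big).
\]
\end{proposition}

\begin{proof}
The $\Gamma$-orbits on $\Omega_{T_\fc}\cap L^2$ classify pairs of elliptic curves $E_1,E_2$ with two isogenies $\pi_1,\pi_2:E_1\to E_2$ whose degree form is $T_\fc$. The stabilizers are the automorphism groups of these data.

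The endomorphisms $\hat\pi_1\pi_2$ and $\pi_2\hat\pi_1$ generate orders of discriminant $D$. So $E_1\cong\C/\fa$ and $E_2\cong\C/\fa\fc'$ for unique classes $\fa,\fc'\in\Cl(D)$. Then $\operatorname{Hom}(E_1,E_2)=\fc'$, with degree form $\mathrm{Nm}(\cdot)/\mathrm{Nm}(\fc')$. This form has discriminant $D$, so $(\pi_1,\pi_2)$ is a basis of $\fc'$.

There are $2u_D$ bases of one orientation with form $T_\fc$ if $\fc'=\fc$, and none otherwise. For the other orientation the same holds with $\fc^{-1}$. Dividing by $|\operatorname{Aut}E_1\times\operatorname{Aut}E_2|=(2u_D)^2$ gives the formula.
\end{proof}

\begin{theorem}\label{thm:explicit}
For $g=J(w_1)$ and for $g=J(w_1)J(w_2)$, respectively, we have
\[
F_g=-\frac{\chi_{12}}{12\,\chi_{10}}\qquad\text{and}\qquad F_g=\frac{\mathbf E_6^2-\mathbf E_4^3}{1728\,\chi_{10}}-\frac{20\,\chi_{12}}{\chi_{10}} .
\]
\end{theorem}

\begin{proof}
Here $A=K=1$, so $\Psi=\chi_{10}$. Thus $\chi_{10}F_g$ is holomorphic of weight $12$. By \cite{Igu}, it is a linear combination of $\mathbf E_4^3$, $\mathbf E_6^2$ and $\chi_{12}$.

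We use primes for functions of $\tau'$. At $z=0$ these three forms restrict to $\Delta\Delta'$ times
\[
jj',\qquad(j-1728)(j'-1728),\qquad 12 .
\]
Moreover $\chi_{10}=(2\pi iz)^2\Delta\Delta'+O(z^4)$. So $F_g$ is determined by
\[
\lim_{z\to0}(2\pi iz)^2F_g=k_1JJ'+k_2(J+J')+k_3 .
\]
The constants $k_i$ can be read off from the double poles of $\phi_{f,-1}$ and $\phi_{f,0}$. Write $\wp$ for $\wp_\lambda$ with $\lambda=\mathbf 1_{\Z^2}$.

Let $g=J(w_1)$. Then $\phi_{f,-1}=0$. In \eqref{eq:split} we have $\Xi_f^{\mathrm I}=\Xi^{\mathrm{II}}_{f^\iota}=-\frac12\wp$ and $\Xi_f^{\mathrm{II}}=\Xi^{\mathrm I}_{f^\iota}=0$. So the limit is $-1$, which gives the first formula.

Let $g=J(w_1)J(w_2)$. Then $f^\iota=f$, $\Xi^{\mathrm I}_f=-\frac12J(\tau)\wp$ and $\Xi_f^{\mathrm{II}}=0$. The coefficient $\phi_{f,-1}$ comes from $a=b=-1$. In the strip $0<\xi<1$ it equals
\[
-\frac12\sum_{(\alpha_1-\xi)(\delta_1+\xi)>0}|\alpha_1+\delta_1|\;e\big(\alpha_1\delta_1\tau+(\alpha_1-\delta_1)z\big).
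\]
The terms with $\alpha_1\delta_1=0$ add up to $-e(z)/(1-e(z))^2$, and the remaining sum is holomorphic at $z=0$. So the limit is $-(J+J')$. Finally, $(\mathbf E_4^3-\mathbf E_6^2)/1728$ restricts to $\Delta\Delta'(J+J'-240)$. This gives the second formula.
\end{proof}

Theorem~\ref{thm:B} follows from Proposition~\ref{prop:class} and Theorem~\ref{thm:explicit}.

\begin{remark}
For $g=J(w_1)$, the coefficient at $T_\fc$ is Zagier's trace $t(|D|)$, whatever the class $\fc$. This form is the singular additive lift \cite[Theorem 14.3]{Bo1} of Zagier's series. The dependence on $\fc$ appears only when $g$ involves both variables.
\end{remark}

\begin{remark}
We record a numerical check for $g=J(w_1)J(w_2)$. Write $J=\sum c_ne(n\tau)$ and $\theta=(2\pi i)^{-1}d/d\tau$. There is no elliptic cusp form of weight $14$, so the next Taylor coefficients of the Igusa forms at $z=0$ are determined by the leading ones. This gives
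\[
F_g=-\frac{J+J'}{(2\pi iz)^2}-\frac{E_2'\,\theta J+E_2\,(\theta J)'}{12}+O(z^2).
\]
The coefficient of $e(2\tau+3\tau')$ at $z=0$ is thus $16c_2+18c_3$. The boundary terms contribute $-2(1+c_1+c_2)$ to it. Hence
\[
\sum_{|r|\le4}a([2,r,3])=2+2c_1+18c_2+18c_3=15944680910 .
\]
On the other hand, the Hilbert class polynomials give the following values.
\[
\begin{array}{c|ccccc}
r&0&\pm1&\pm2&\pm3&\pm4\\
D&-24&-23&-20&-15&-8\\\hline
\sum_\fa J(\fa)J(\fa\fc)&22146989184&46087733&-3242668928&42777522&52649536
\end{array}
\]
Their sum over $|r|\le4$ is indeed $15944680910$.
\end{remark}

\end{document}
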